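\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\lochom}{\textup{C}}
\newcommand{\Nv}{N^{\mathrm{vis}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\mind{\overline{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Quadratic growth of closed geodesics on cylinders]
{Quadratic growth of homologically visible closed geodesics on complete cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allais and Soethe found several conditions, each involving one or two closed geodesics, that force a complete cylinder with isolated closed geodesics to carry infinitely many. We show that under each of them the number of homologically visible closed geodesics of length at most $L$ grows at least like $L^2$, and that a contractible closed geodesic forces exponential growth. The metric may be Riemannian or reversible Finsler. In the latter class the exponent $2$ is optimal, and so is the constant that we obtain from the average index. We deduce quadratic growth for complete Riemannian cylinders and M\"obius bands of finite area.
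\end{abstract}
\maketitle

\section{Introduction}

A complete Riemannian cylinder may carry any finite number of closed geodesics, as surfaces of revolution show. Bangert proved that it carries infinitely many if its area is finite \cite{Ban80}. Allais and Soethe reached the same conclusion from the presence of one or two closed geodesics of a suitable kind \cite{AS}. Neither theorem says how the number of closed geodesics grows with the length. Here we determine the slowest possible growth.

Let $S^1:=\R/\Z$. By a \emph{cylinder} we mean a surface $M\simeq S^1\times\R$ with a complete smooth reversible Finsler metric $F$, for instance a Riemannian one. The length of a loop $\gamma$ is $\ell(\gamma)$, and its \emph{degree} is its class in $\pi_1(M)\simeq\Z$. Closed geodesics are \emph{distinct} if their images differ. Homological visibility and the average index $\mind$ are recalled in Section~\ref{se:prelim}. Let $N(L)$ be the number of distinct closed geodesics of length at most $L$. For $K\subset M$, let $\Nv_K(L)$ be the number of distinct homologically visible closed geodesics of length at most $L$ that meet $K$. We call a simple non-contractible closed geodesic $c$ a \emph{bulge} if both components of its complement contain a non-contractible loop shorter than $c$.

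\begin{thm}\label{thm:main}
Let $M$ be a cylinder whose closed geodesics are isolated. Suppose that $M$ contains at least one of the following:
\begin{enumerate}[1.]
\item a contractible closed geodesic,
\item a self-intersecting closed geodesic,
\item two distinct closed geodesics with a common point,
\item a closed geodesic of positive average index,
\item two distinct homologically visible closed geodesics,
\item a bulge.
\end{enumerate}
Then there is a compact set $K\subset M$ such that
\[
\liminf_{L\to\infty}\frac{\Nv_K(L)}{L^2}>0 .
\]
\end{thm}

Hypotheses 1--5 are those of \cite[Theorem~1.1]{AS}, whose conclusion is that there are infinitely many visible closed geodesics. Our proof does not use that theorem. Isolation is needed only for visibility: if it fails, $N(L)$ is infinite for large $L$. Hypothesis 6 yields a quantitative form of Bangert's theorem.

\begin{cor}\label{cor:area}
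Every complete Riemannian cylinder or M\"obius band of finite area satisfies $\liminf_{L\to\infty}N(L)/L^2>0$.
\end{cor}

Under hypothesis 1, and more generally, the growth is much faster.

\begin{thm}\label{thm:exp}
Suppose that a closed geodesic of a cylinder $M$ has a non-injective lift $\R\to\tilde M$ to the universal cover. Then there are $h>0$ and a compact set $K$ such that, for large $L$, at least $e^{hL}$ distinct closed geodesics of length at most $L$ meet $K$ and are local minima of the energy.
\end{thm}

Under the other hypotheses, the exponent in Theorem~\ref{thm:main} cannot be improved. For a simple closed geodesic of positive average index we also find the best constant.

\begin{thm}\label{thm:sharp}
\begin{enumerate}[(a)]
\item If $c$ is a simple closed geodesic of a cylinder, then
\[
\liminf_{L\to\infty}\frac{N(L)}{L^2}\geq\frac{3}{\pi^2}\,\frac{\mind(c)}{\ell(c)^2}.
\]
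\item For every $\epsilon>0$ there is a reversible Finsler cylinder, satisfying each of hypotheses 2--6, whose closed geodesics are all non-degenerate and which has a simple closed geodesic $c$ with
\[
\limsup_{L\to\infty}\frac{N(L)}{L^2}\leq\Big(\frac{3}{\pi^2}+\epsilon\Big)\frac{\mind(c)}{\ell(c)^2}.
\]
\end{enumerate}
\end{thm}

The quadratic lower bounds come from the following statement of Poincar\'e--Birkhoff type. It requires no return map and no control of the ends beyond completeness.

\begin{thm}[Crossing theorem]\label{thm:cross}
Let $c$ be a simple non-contractible closed geodesic of a cylinder, and suppose that $c$ is a bulge or that $\mind(c)>0$. Then there is $\rho>0$ such that, for all coprime integers $p,q\geq1$ with $p/q<\rho$, at least two distinct prime closed geodesics of degree $q$ and length less than $q\ell(c)$ cross $c$ exactly $2p$ times. If $\mind(c)>0$, one can take $\rho=\mind(c)/2$. If the closed geodesics are isolated, both geodesics can be chosen homologically visible.
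\end{thm}

We do not know whether the examples of Theorem~\ref{thm:sharp}(b) can be Riemannian. Our method uses the degree of loops, so it does not cover the complete planes that are also studied in \cite{AS}.

The closest earlier results concern closed surfaces. Angenent \cite{Ang05} used the fact that curve shortening creates no intersections with a closed geodesic $c$ to find $(p,q)$-satellites of $c$. When $c$ is simple and the surface is a sphere, he obtained one for each $p/q$ between $1$ and $\mind(c)/2$. This approach was carried over to Reeb flows in \cite{HMS} and developed further in \cite{AM}. A discrete counterpart is \cite{GVV}. The proof of Theorem~\ref{thm:cross} borrows Angenent's idea, but replaces his Conley index by a linking argument below the energy of $c^q$. Albach \cite{Alb} proved that $\liminf\log N(L)/\log L\geq2$ on every reversible Finsler two-sphere and asked whether this is sharp. These results do not transfer directly to a cylinder, because capping the ends creates closed geodesics that run through the caps. It is conjectured in \cite{Open} that exactly quadratic growth can be reached by perturbing an integrable system, and Theorem~\ref{thm:sharp}(b) carries this out on the cylinder. Theorem~\ref{thm:exp} is the analogue of results on the torus by Denvir and MacKay \cite{DM}, whose argument we follow in the contractible case, and by Angenent \cite{Ang08}. The minimizers that we build in the non-contractible case are in the spirit of \cite{BR}.

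\subsection*{Organization of the paper}
Section~\ref{se:prelim} sets up the variational framework. Section~\ref{se:cross} proves the crossing theorem and Section~\ref{se:exp} proves Theorem~\ref{thm:exp}. The remaining cases of Theorem~\ref{thm:main} are treated in Sections~\ref{se:inter} and~\ref{se:visible}. The examples of Theorem~\ref{thm:sharp}(b) are constructed in Section~\ref{se:example}.

\section{Preliminaries}\label{se:prelim}

\subsection{Energy, index and local homology}

Let $\Lambda M$ be the space of $H^1$-loops and let $E(\gamma):=\int_{S^1}F(\dot\gamma)^2\,\ud t$. For $V\subset\Lambda M$ we write $V^{<b}:=V\cap\{E<b\}$. Homology has integer coefficients. A closed geodesic $\gamma$ of energy $b$ lies on a critical circle $S^1\cdot\gamma$. It is \emph{isolated} if this circle is isolated in the critical set, and \emph{(homologically) visible} if
\[
\lochom_*(S^1\cdot\gamma):=H_*\big(\Lambda M^{<b}\cup S^1\cdot\gamma,\ \Lambda M^{<b}\big)\neq0 .
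\]
An isolated local minimum has $\lochom_*(S^1\cdot\gamma)=H_*(S^1\cdot\gamma)$, so it is visible.

We use the following standard facts about an isolated closed geodesic $\gamma$. They are due to Gromoll and Meyer \cite{GMa,GMb}; see also \cite[Chapter~I]{Cha}, and \cite[Section~3]{BL} for Finsler metrics.
\begin{enumerate}[(L1)]
\item The circle $S^1\cdot\gamma$ has arbitrarily small open neighborhoods $V\subset\Lambda M$ for which inclusion induces an isomorphism $\lochom_*(S^1\cdot\gamma)\simeq H_*(V,V^{<b})$.
\item There is a smooth disc $\cN\ni\gamma$ of broken geodesics, the characteristic manifold, whose tangent space at $\gamma$ is the space of periodic normal Jacobi fields and on which $\gamma$ is the only critical point of $E$. Put $A_*:=H_{*-\ind(\gamma)}(\cN^{<b}\cup\{\gamma\},\cN^{<b})$. If $A_*=0$, then $\gamma$ is invisible. If $\gamma$ is prime, then $\lochom_k(S^1\cdot\gamma)\simeq A_k\oplus A_{k-1}$. If $\ind(\gamma)=0$ and $\gamma$ is a local minimum of $E|_\cN$, then it is a local minimum of $E$.
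\end{enumerate}
On a surface $\dim\cN\leq2$, so $A_*$ is concentrated in one degree. This degree is $\ind(\gamma)$ at a minimum of $E|_\cN$, $\ind(\gamma)+\dim\cN$ at a maximum, and $\ind(\gamma)+1$ otherwise. Hence:
\begin{enumerate}[(L3)]
\item[(L3)] If $\gamma$ is prime, $\lochom_k(S^1\cdot\gamma)$ and $\lochom_{k+2}(S^1\cdot\gamma)$ are not both non-zero.
\end{enumerate}

Let $s$ be the arclength along a closed geodesic $c$, let $\mathbf n$ be a unit normal field and let $\kappa(s)$ be the Gaussian (or flag) curvature. The second variation of the length of $c^q$ in the direction $y\mathbf n$ is $\int_0^{q\ell(c)}(y'^2-\kappa y^2)\,\ud s$. By the Morse index theorem, $\mind(c):=\lim\ind(c^k)/k$ is the mean number of zeros per period of any non-zero solution of $y''+\kappa y=0$. It vanishes if and only if all iterates of $c$ have index zero.

We also need an elementary remark.
\begin{equation}\label{eq:cut}
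\parbox{0.85\textwidth}{An open set containing a loop of degree $k\neq0$ and length $<|k|L$ contains a smooth simple loop of degree one and length $<L$.}
\end{equation}
Indeed, put the loop in general position and cut it into simple loops. These have degree $0$ or $\pm1$, so at least $|k|$ of them are non-contractible. Take the shortest of those and round its corners.

\subsection{Polygons and shortcuts}

In each argument we fix a degree $q\geq1$, a length bound $a$, at most two closed geodesics called \emph{walls}, and a compact set $K$ containing the walls and the test loops that we use. Only closed geodesics of length less than $a$ that meet $K$ will matter. By completeness they lie in the compact set of points at distance at most $a$ from $K$. We may therefore change $F$ outside a neighborhood of this set so that it is a flat product near both ends.

Then, for small $\varepsilon>0$, every open ball $B$ of radius $\varepsilon$ is a strongly convex disc \cite{Whi}. A \emph{segment} is the minimizing geodesic between two points of such a ball, and a \emph{chord} is a maximal subarc of a wall in $B$. A chord has length at most $2\varepsilon$ and cuts $B$ in two. A segment not contained in a chord meets it at most once, and transversally. If the walls are simple and disjoint, we take $\varepsilon$ so small that each ball contains at most one chord.

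A \emph{shortcut} replaces an arc contained in a ball $B$ by the segment with the same endpoints. If a loop lies in a component of the complement of the walls, it still does after a shortcut.

Fix an integer $n\geq3$ with $a/\sqrt n<\varepsilon$. Let $\Omega$ be the space of loops $x$ of degree $q$ and energy less than $a^2$ that are constant-speed segments on each interval $[i/n,(i+1)/n]$. We call them \emph{polygons}. Through the vertices, $\Omega$ is an open subset of $M^n$, and $E(x)=n\sum d_i^2$, where the $d_i$ are the side lengths. For $b<a^2$, the polygons that meet $K$ and have energy at most $b$ form a compact set.

For a loop $\gamma$ of degree $q$ and energy less than $a^2$, let $r(\gamma)\in\Omega$ be the polygon with vertices $\gamma(i/n)$. The retraction $r$ is continuous and $E\circ r\leq E$, so a local minimum of $E|_\Omega$ is a local minimum of $E$. Shortcutting the arcs $\gamma|_{[i/n,(i+t)/n]}$, for $0\leq t\leq1$, gives a homotopy from the identity to $r$.

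Following Birkhoff, we define $D_t:\Omega\to\Omega$ for $0\leq t\leq\frac12$ by letting $D_tx$ have vertices $x((i+t)/n)$, and we put $D:=D_{1/2}$. Up to parametrization, $D_tx$ is obtained from $x$ by $n$ shortcuts. Its sides have length at most $(1-t)d_i+td_{i+1}$, so $E\circ D_t\leq E$. If $E(Dx)=E(x)$, then $x$ has equal sides and no corners, so it is a closed geodesic. In that case $D_tx\in S^1\cdot x$.

\subsection{Admissible pairs}

We call a pair $Y\subset X$ of subsets of $\Omega$ \emph{admissible} if:
\begin{enumerate}[({A}1)]
\item every $D_t$ maps $X$ into $X$ and $Y$ into $Y$;
\item every polygon in $X\setminus Y$ meets $K$;
\item every closed geodesic in the closure of $X\setminus Y$ lies in the interior of $X\setminus Y$.
\end{enumerate}
Closures and interiors are taken in $\Omega$. By (A3), a critical circle that meets $X\setminus Y$ is contained in it.

\begin{lem}\label{lem:min}
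If $X\neq\varnothing$ is closed and $(X,\varnothing)$ is admissible, then $X$ contains a closed geodesic that is a local minimum of $E$.
\end{lem}

\begin{proof}
By (A2), $E|_X$ attains its minimum at some $x$. By (A1), $E(Dx)=E(x)$, so $x$ is a closed geodesic. By (A3), it is interior to $X$.
\end{proof}

\begin{lem}\label{lem:morse}
Let $(X,Y)$ be admissible and let $k\geq0$. Suppose that each closed geodesic $\gamma\in X\setminus Y$ is isolated, and is a local minimum or satisfies $\lochom_k(S^1\cdot\gamma)=0$. Then $H_k(X,Y)$ is generated by the images of the groups $H_k(S^1\cdot\gamma)$, where $\gamma$ ranges over the local minima in $X\setminus Y$.
\end{lem}

\begin{proof}
Let $G$ be the subgroup generated by these images. For $0\leq b\leq a^2$, put $X_b:=Y\cup X^{<b}$ and let $I_b$ be the image of $H_k(X_b,Y)$ in $H_k(X,Y)$. We have $I_0=0$ and we want $I_{a^2}\subset G$. This follows from the two claims below. Note that $D$ induces the identity on $H_k(X,Y)$.

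\emph{If $b>0$, then $I_b=\bigcup_{b'<b}I_{b'}$.} Let $S\subset X_b$ be the compact support of a relative cycle and let $S'\subset S$ be the closure of $S\setminus Y$. Then $E\leq b$ on $S'$. A point of $S'$ of energy $b$ lies in $Y$, so by (A3) it is not a closed geodesic. Hence $\max_{S'}E\circ D<b$, and $D(S)\subset X_{b'}$ for some $b'<b$.

\emph{If $b<a^2$, then $I_{b+\delta}\subset I_b+G$ for some $\delta>0$.} The closed geodesics of energy $b$ in $X\setminus Y$ form a compact set, hence finitely many circles $S_j$. Choose neighborhoods $V_j$ as in (L1). Take them so small that $r(V_j)\subset X$ and that the sets $U_j:=V_j\cap\Omega$ have disjoint closures contained in $X\setminus Y$. Put $U:=\bigcup U_j$.

For small $\delta$ we have $D(X_{b+\delta})\subset X_b\cup U$. Otherwise there would be $x_i\in X\setminus Y$ with $b\leq E(Dx_i)\leq E(x_i)\to b$ and $Dx_i\notin U$. A limit point $x$ would be a closed geodesic on some $S_j$ with $Dx\notin U$, which is impossible.

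Thus the image in $H_k(X,X_b)$ of a class $\alpha\in I_{b+\delta}$ comes from $H_k(X_b\cup U,X_b)$, which is $\bigoplus_jH_k(U_j,U_j^{<b})$ by excision. By means of $r$, the inclusion $(U_j,U_j^{<b})\subset(X,X_b)$ factors through $(V_j,V_j^{<b})$. The group $H_k(V_j,V_j^{<b})$ is zero or, for a local minimum, equal to $H_k(S_j)$. So $\alpha$ has the same image in $H_k(X,X_b)$ as an element of $G$. The exact sequence of $(X,X_b,Y)$ gives $\alpha\in I_b+G$.
\end{proof}

\section{Proof of the crossing theorem}\label{se:cross}

Let $c$ be a simple closed geodesic of degree one and length $\ell$. It is the only wall. We use global coordinates $(\theta,u)\in S^1\times\R$ in which $c=\{u=0\}$.

Let $\cT_p$ be the $(2p+1)$-dimensional space of real trigonometric polynomials of degree at most $p$ on $S^1$. Let $\Sigma_p$ be its $L^2$-unit sphere and $\Pi_p$ the orthogonal projection onto $\cT_p$. For a continuous $f:S^1\to\R$, let $z(f)$ be its number of sign changes. This is the supremum of the even numbers $2j$ such that $f$ takes non-zero values of alternating signs at $2j$ cyclically ordered points. The Sturm--Hurwitz theorem states that
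\begin{equation}\label{eq:SH}
f\not\equiv0\ \text{ and }\ z(f)\leq2p\quad\Longrightarrow\quad\Pi_pf\neq0 .
\end{equation}
Indeed, if $f$ changes sign at $t_1,\dots,t_{2j}$, it is not orthogonal to $\prod_i\sin\pi(t-t_i)\in\cT_j$.

A \emph{$(p,q)$-family} is a continuous map $S^1\times\Sigma_p\to C^1(S^1)$, $(\theta,f)\mapsto v_{\theta,f}$, such that $v_{\theta,f}(t)$ has the same sign as $f(t)$ for every $t$, and all the loops
\[
\Gamma(\theta,f):t\mapsto\big(\theta+qt,\ v_{\theta,f}(t)\big)
\]
are shorter than $q\ell$.

\begin{lem}\label{lem:link}
Let $p,q\geq1$ be coprime. If a $(p,q)$-family exists, then at least two distinct prime closed geodesics of degree $q$ and length less than $q\ell$ cross $c$ exactly $2p$ times. If all such geodesics are isolated, two of them are visible.
\end{lem}

\begin{proof}
Let $\cX_j$ be the space of continuous loops $\gamma$ of degree $q$ with $u\circ\gamma\not\equiv0$ and $z(u\circ\gamma)\leq2j$. Take $a:=q\ell$, and note that no loop of degree $q$ shorter than $a$ is contained in $c$. Put
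\[
X:=\Omega\cap\cX_p,\qquad Y:=\Omega\cap\cX_{p-1}.
\]
Along a segment, $u$ either vanishes identically or has at most one zero, which is simple. So shortcuts do not increase $z(u\circ\gamma)$, and (A1) holds. Polygons in $X\setminus Y$ meet $c$, which gives (A2). A closed geodesic $\gamma\in\Omega$ is not contained in $c$, so it is transverse to $c$. Nearby polygons $x$ are piecewise $C^1$-close to $\gamma$, so $z(u\circ x)$ equals the number of crossings of $\gamma$ with $c$. This gives (A3), and shows that the closed geodesics in $X\setminus Y$ cross $c$ exactly $2p$ times. They are prime, because for a $k$-th iterate $k$ would divide both $p$ and $q$.

By \eqref{eq:SH}, the formula $\Phi(\gamma):=\big(\theta(\gamma(0)),\Pi_p(u\circ\gamma)\big)$ defines the second of the following maps of pairs:
\[
S^1\times(\Sigma_p,\Sigma_{p-1})\xrightarrow{\ \Gamma\ }(\cX_p,\cX_{p-1})\xrightarrow{\ \Phi\ }S^1\times\big(\cT_p\setminus\{0\},\ \cT_p\setminus\cT_{p-1}^\perp\big).
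\]
For $0\leq\tau\leq1$ the function $(1-\tau)v_{\theta,f}+\tau f$ has the sign of $f$. Hence $\Phi\circ\Gamma$ is homotopic, as a map of pairs, to the inclusion. The inclusion induces an isomorphism in homology, so $\Gamma_*$ is injective.

Now deform the loops $\Gamma(\theta,f)$ to their constant-speed parametrizations, which have energy less than $a^2$, and apply the homotopy from the identity to $r$. Neither step increases the length or the number of sign changes. So $\Gamma_*$ factors through $H_*(X,Y)$. The pair $(\Sigma_p,\Sigma_{p-1})\simeq(S^{2p},S^{2p-2})$ has homology $\Z$ in degrees $2p-1$ and $2p$. Therefore
\[
H_{2p-1}(X,Y)\neq0\qquad\text{and}\qquad H_{2p+1}(X,Y)\neq0 .
\]

If a closed geodesic in $X\setminus Y$ is not isolated, then $X\setminus Y$ contains infinitely many critical circles. Otherwise, Lemma~\ref{lem:morse} gives a critical circle in $X\setminus Y$ with $\lochom_{2p-1}\neq0$ and one with $\lochom_{2p+1}\neq0$. They are different by (L3). Finally, different critical circles of the same positive degree have different images.
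\end{proof}

\begin{lem}\label{lem:bulge}
If $c$ is a bulge, there is $\rho>0$ such that, in suitable coordinates, a $(p,q)$-family exists whenever $p/q<\rho$.
\end{lem}

\begin{proof}
By \eqref{eq:cut}, we can choose the coordinates so that the loops $\theta\mapsto(\theta,\pm1)$ have constant speed at most $\ell_0<\ell$. Let $C$ bound $F(\partial_\theta)$ and $F(\partial_u)$ on $\{|u|\leq1\}$. Let $\chi$ be a smooth odd function, strictly increasing on $[-1,1]$ and equal to $1$ on $[1,\infty)$. Put $v_{\theta,f}:=\chi(Rf)$ with $R>0$.

Each $f\in\Sigma_p$ has at most $2p$ intervals of monotonicity, so the total variation of $v_{\theta,f}$ is at most $4p$. The triangle inequality gives
\[
\ell(\Gamma(\theta,f))\leq q\ell_0+4Cp+Cq\cdot\operatorname{meas}\{|f|\leq1/R\}.
\]
The last measure is upper semicontinuous in $f$ and decreases to $0$ as $R\to\infty$. It therefore tends to $0$ uniformly on $\Sigma_p$, and $\rho:=(\ell-\ell_0)/4C$ works.
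\end{proof}

\begin{lem}\label{lem:index}
If $p/q<\mind(c)/2$, a $(p,q)$-family exists in suitable coordinates.
\end{lem}

\begin{proof}
Let $2\omega(\lambda)$ be the mean number of zeros per period of the solutions of $y''+(\kappa-\lambda)y=0$. The rotation number $\omega(\lambda)$ is continuous, equals $\mind(c)/2$ at $\lambda=0$, and vanishes for large $\lambda$. Fix $\lambda\geq0$ such that $\omega:=\omega(\lambda)$ is irrational and larger than $p/q$.

The monodromy of the equation is then elliptic. So there is a nowhere vanishing Floquet solution $w(s)e^{2\pi i\omega\vartheta(s)}$, where $w>0$ is $\ell$-periodic and $\vartheta(s+\ell)=\vartheta(s)+1$. After rescaling $w$, the imaginary and real parts of the equation give
\[
w^2\vartheta'=1,\qquad w''+(\kappa-\lambda)w=4\pi^2\omega^2\,w\,\vartheta'^2 .
\]
Let $g$ be $q$-periodic and $y:=w\cdot g\circ\vartheta$. An integration by parts yields
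\begin{equation}\label{eq:second}
\int_0^{q\ell}(y'^2-\kappa y^2)\,\ud s\leq\int_0^{q\ell}\big(y'^2-(\kappa-\lambda)y^2\big)\ud s=\int_0^q(g'^2-4\pi^2\omega^2g^2)\,\ud\vartheta .
\end{equation}

Choose the coordinates so that $\theta=\vartheta$ and $\partial_u=w\mathbf n$ along $c$, and put $v_{\theta,f}:=\eta f$. At $\eta=0$ the loop $\Gamma(\theta,f)$ is a parametrization of $c^q$. Its derivative in $\eta$ is $y\mathbf n$, with $g(\vartheta)=f((\vartheta-\theta)/q)$. Since $\int g'^2\leq4\pi^2(p/q)^2\int g^2$, the right side of \eqref{eq:second} is negative. By compactness of $S^1\times\Sigma_p$, all the loops are shorter than $q\ell$ for small $\eta>0$.
\end{proof}

These three lemmas prove Theorem~\ref{thm:cross}.

Different pairs $(p,q)$ give distinct prime geodesics. Coprime pairs have density $6/\pi^2$, so
\begin{equation}\label{eq:farey}
\#\{(p,q)\text{ coprime}\mid 0<p<\rho q,\ q\leq Q\}\sim\frac{3\rho}{\pi^2}Q^2\qquad(Q\to\infty).
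\end{equation}
In the situation of Theorem~\ref{thm:cross} we thus have
\begin{equation}\label{eq:count}
\liminf_{L\to\infty}\frac{N(L)}{L^2}\geq\frac{6\rho}{\pi^2\ell(c)^2}.
\end{equation}
If the closed geodesics are isolated, the same bound holds for $\Nv_K$ with $K=c(S^1)$. This proves Theorem~\ref{thm:main} under hypothesis 6, and Theorem~\ref{thm:sharp}(a) when $c$ is not contractible.

\section{Closed geodesics with a non-injective lift}\label{se:exp}

We now prove Theorem~\ref{thm:exp}. It implies Theorem~\ref{thm:main} under hypothesis 1, and the remaining case of Theorem~\ref{thm:sharp}(a).

A $d$-fold covering preserves lengths, sends local minima of $E$ to local minima, and identifies at most $d$ distinct closed geodesics. So we may pass to a finite cover. If the given geodesic $c$ has degree $d\neq0$, it lifts to a closed geodesic of degree $\pm1$ in the $|d|$-fold cover, and this lift is not simple. If $c$ is contractible, it lifts to a closed geodesic contained in a closed disc in some finite cover. We treat these two cases, with $c$ as the wall.

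\subsection{A geodesic contained in a disc}

Let $K$ be a compact annulus $S^1\times[-u_0,u_0]$ containing the disc in its interior, and let $o\in c(S^1)$. The group $\pi_1(M\setminus\{o\})$ is freely generated by two loops $\alpha,\beta$ of degree one in $K$, which pass above and below the disc. Consider a cyclic word of length $q$ in the letters $\alpha,\beta$ in which both occur. There are at least $(2^q-2)/q$ such words, and they represent different free homotopy classes of $M\setminus\{o\}$.

Let $X\subset\Omega$ be the open set of polygons that avoid $c$ and belong to the class of the word. It is non-empty for $a=Cq$, with $C$ independent of the word, and it is invariant under the $D_t$. Its elements meet $K$, since a loop avoiding $K$ is homotopic to a power of $\alpha$ or of $\beta$.

A closed geodesic in $\overline X$ cannot cross $c$ transversally. It cannot be tangent to $c$ either, since its degree is not zero. So it avoids $c$ and lies in $X$. Thus $(\overline X,\varnothing)$ is admissible, and Lemma~\ref{lem:min} gives a local minimum in $X$. We obtain at least $(2^q-2)/q$ distinct local minima of length at most $Cq$, all meeting $K$.

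\subsection{A non-simple geodesic of degree one}

Let $T$ generate the deck group of $\tilde M$ and let $\tilde c$ be a lift with $\tilde c(t+1)=T\tilde c(t)$. Its image is a graph whose vertices are the multiple points. It has two unbounded faces $\tilde C_\pm$, which cover the faces of $c$ containing the two ends. The other faces are lifts of the finitely many bounded faces of $c$. These are discs, so their lifts have uniformly bounded diameter. By Euler's formula there is at least one bounded face.

Call a broken geodesic \emph{generic} if none of its vertices or endpoints lies on $c$ (on $\tilde c$, for paths in $\tilde M$). A \emph{crossing} of a generic path $\gamma$ in $\tilde M$ is a pair $(s,t)$ with $\gamma(s)=\tilde c(t)$. We call $s$ its \emph{time} and $t$ its \emph{parameter}. Crossings are transverse. We normalize their signs so that they add up to $+1$ along paths from $\tilde C_-$ to $\tilde C_+$.

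Let $m$ be the least number of crossings of a generic path from $\tilde C_-$ to $\tilde C_+$. Such a path with exactly $m$ crossings is a \emph{passage}. The next lemma prevents passages from sliding along $\tilde c$.

\begin{lem}\label{lem:block}
After a shift of the parameter of $c$, there is $\tau>0$ such that no passage has a positive crossing with parameter in $(-\tau,\tau)+\Z$.
\end{lem}

\begin{proof}
Define the height of a face as the least number of crossings needed to reach it from $\tilde C_-$. By minimality of $m$, a passage that has made $j$ crossings is in a face of height $j$. So passages can cross the interior of a given edge in one direction only, that of increasing height.

If $m>1$, every passage has a negative crossing. After a small perturbation this crossing is interior to an edge, and no passage crosses that edge positively. If $m=1$, no passage crosses the interior of an edge of a bounded face. We conclude by $T$-invariance.
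\end{proof}

A passage is \emph{located at} $k\in\Z$ if it has a positive crossing with parameter in $(k,k+1)$. Between its first and last crossings, a passage visits only bounded faces, and at most $m-1$ of them. So there is $R$ such that all crossing parameters of a passage located at $k$ lie in $J_k:=[k-R,k+R]$. Fix an integer $\Delta>4R+1$ such that $\tilde c(J_k)$ and $\tilde c(J_{k'})$ are at distance more than $1$ whenever $|k-k'|\geq\Delta$. We take $\varepsilon<1/2$ so small that chords have parameter length less than $\tau$.

Let $p\geq1$ and $q:=3p\Delta$. Let $\mathbf k=(k_j)_{j\in\Z}$ be a sequence of integers with
\[
k_{j+1}-k_j\in\{\Delta,2\Delta\},\qquad k_{j+2p}=k_j+q .
\]
We say that a generic loop of degree $q$ \emph{follows} $\mathbf k$ if it has a lift $\tilde\gamma$ and increasing times $s_j$, with $s_{j+2p}=s_j+1$, such that $\tilde\gamma|_{[s_j,s_{j+1}]}$ is a passage located at $k_j$ for even $j$ and the reverse of such a passage for odd $j$.

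\begin{lem}\label{lem:follow}
A loop that follows $\mathbf k$ still does after a shortcut whose endpoints are not on $c$.
\end{lem}

\begin{proof}
A lift of the replaced arc has diameter less than $1$, so its crossings all belong to one passage. Moving the $s_j$ along arcs without crossings, we may assume that the whole arc lies in one passage, say the $j$-th.

The segment crosses once each chord that separates its endpoints, and it crosses no other chord. The old arc crosses each of these chords at least once. By minimality of $m$, both cross the same chords exactly once, hence with the same signs. So the new path is again a passage, and each parameter has moved by less than $\tau$. By Lemma~\ref{lem:block}, the old passage had a positive crossing with parameter in $[k_j+\tau,k_j+1-\tau]$. Thus the new one is located at $k_j$.
\end{proof}

Let $\cA\subset\Omega$ be the set of generic polygons that follow $\mathbf k$. Concatenating translates of a fixed passage and of fixed paths in $\tilde C_\pm$ gives a loop that follows $\mathbf k$. Its length is less than $a:=Cp$, with $C$ independent of $p$ and $\mathbf k$. Parametrize it with constant speed, so that it is off $c$ at the times $i/n$. By Lemma~\ref{lem:follow}, its image under $r$ lies in $\cA$.

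We claim that $(\overline\cA,\varnothing)$ is admissible. For $x\in\cA$, Lemma~\ref{lem:follow} gives $D_tx\in\cA$ for all but finitely many $t$, and (A1) follows by continuity. All polygons in $\overline\cA$ meet $c$, which gives (A2).

For (A3), let $x_i\in\cA$ converge to a closed geodesic $\gamma$. After integer shifts of time and extraction of a subsequence, the lifts $\tilde x_i$ in the definition converge to a lift $\tilde\gamma$. Suppose that $\gamma$ is tangent to $c$. Then $\tilde\gamma$ parametrizes $\tilde c$, so it crosses $\tilde c$ transversally at all parameters in some set $t_0+\Z$. The $\tilde x_i$ then have crossings with nearly these parameters. This is impossible, because the gaps between the $J_{k_j}$ are longer than $1$.

So $\gamma$ is transverse to $c$. The crossings of any nearby polygon correspond bijectively to those of $\gamma$, with the same signs and nearly the same times and parameters. Comparing with the $\tilde x_i$, we see that the crossings of $\tilde\gamma$ form consecutive groups of $m$. The $j$-th group has its parameters in $J_{k_j}$, and contains a crossing of sign $(-1)^j$ with parameter in $[k_j+\tau,k_j+1-\tau]$. Different groups are at distance more than $1$, so we can choose times $s_j$ strictly between them. The points $\tilde\gamma(s_j)$ are off $\tilde c$ and are limits of the $\tilde x_i(s_j)$, so they lie alternately in $\tilde C_-$ and $\tilde C_+$. Hence every generic polygon near $\gamma$ follows $\mathbf k$. Generic polygons are dense, so $\gamma$ is interior to $\overline\cA$. This proves the claim.

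Lemma~\ref{lem:min} now gives a local minimum $\gamma\in\overline\cA$. Since $\Delta>4R$, its crossing parameters determine the sequence $(k_{j+1}-k_j)_j$ up to a shift. We obtain at least $\binom{2p}{p}/2p$ distinct local minima of length at most $Cp$, all meeting $c$. This completes the proof of Theorem~\ref{thm:exp}.\qed

\section{Closed geodesics with intersections}\label{se:inter}

In this section and the next, the closed geodesics of $M$ are isolated. The remaining cases rest on the following criterion.

\begin{lem}\label{lem:saddle}
Let $(X,Y)$ be an admissible pair of polygons of degree one. If a path in $X$ joins two different path components of $Y$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{lem}

\begin{proof}
The path defines a class in $H_1(X,Y)$ with non-zero boundary, whereas classes carried by critical circles have zero boundary. By Lemma~\ref{lem:morse}, there is a visible closed geodesic $c$ of degree one that is not a local minimum.

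If $c$ is not simple, its lift to $\tilde M$ is not injective, because the degree is one. Then Theorem~\ref{thm:exp} applies. If $c$ is simple and $\mind(c)>0$, then \eqref{eq:count} applies.

Suppose that $c$ is simple and $\mind(c)=0$. Then $\ind(c)=0$, and a non-zero periodic normal Jacobi field has no zeros. So the characteristic manifold $\cN$ has dimension at most one. By (L2), $E|_\cN$ has no local minimum at $c$, and it is not strictly monotone because $c$ is visible. Therefore $\cN$ is an arc on which $E$ has a strict local maximum at $c$. This arc is tangent to a nowhere vanishing normal field, so it contains loops shorter than $c$ on both sides of $c$. Thus $c$ is a bulge, and \eqref{eq:count} applies again.
\end{proof}

Assume now hypothesis 2 or 3. By Section~\ref{se:exp}, we may suppose that no closed geodesic is contractible. Take as walls the self-intersecting geodesic, or the two intersecting ones. The two ends of $M$ then lie in different components $C_-$ and $C_+$ of the complement of the walls. As in \cite{Ban80,AS}, we consider paths of loops from $C_-$ to $C_+$.

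Choose a smooth homotopy of loops of degree one from a loop in $C_-$ to a loop in $C_+$. Let $a^2$ exceed its maximal energy, and let $K$ contain its image and $M\setminus(C_-\cup C_+)$. Put $X:=\Omega$ and $Y:=Y_-\sqcup Y_+$, where $Y_\pm$ is the open set of polygons contained in $C_\pm$. Conditions (A1) and (A2) are clear.

For (A3), let $\gamma$ be a closed geodesic in $\overline{Y}$. It crosses no wall transversally. If it were tangent to a wall, it would run along that wall, and so it would cross a wall transversally at one of the given intersection points. Hence $\gamma$ avoids the walls and lies in $Y$. As $Y$ is open, (A3) follows.

The image of the homotopy under $r$ joins $Y_-$ to $Y_+$, so Lemma~\ref{lem:saddle} proves Theorem~\ref{thm:main} under hypotheses 2 and 3.

Hypothesis 4 is now settled too. If hypotheses 1 and 2 fail, a geodesic of positive average index is an iterate of a simple non-contractible one, to which \eqref{eq:count} applies.

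\section{A pair of homologically visible geodesics}\label{se:visible}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
We may assume that hypothesis 5 holds and that all the others fail. The two visible geodesics are then iterates of disjoint simple closed geodesics $c_1,c_2$ of degree one. These have average index zero and are not bulges.

We first show that each $c_i$ is a local minimum. Let $c_i^k$ be visible, with $k\geq1$. As in Lemma~\ref{lem:saddle}, it has index zero and $\dim\cN\leq1$, and $E|_\cN$ has a local minimum or a strict local maximum at $c_i^k$. If it were not a minimum, there would be loops of degree $k$ shorter than $k\ell(c_i)$ on both sides of $c_i$, and $c_i$ would be a bulge by \eqref{eq:cut}. So $c_i^k$ is a local minimum of $E$, and hence so is $c_i$.

Let $K$ be the closed annulus bounded by $c_1$ and $c_2$, which we take as walls. Let $X$ be the set of polygons of degree one contained in $K$, with $a$ so large that $c_1$ and $c_2$ are joined by a path in $X$. Choose open neighborhoods $U_i\subset\Omega$ of $S^1\cdot c_i$ with disjoint compact closures. Take them so small that $\overline{U_i}\setminus S^1\cdot c_i$ contains no closed geodesic and only polygons of energy larger than $E(c_i)$. Put
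\[
Y_i:=\{x\in X\cap U_i\mid E(x)<\textstyle\min_{\partial U_i}E\},\qquad Y:=Y_1\sqcup Y_2 .
\]
Shortcuts do not leave $K$, and a path $t\mapsto D_tx$ starting in $Y_i$ cannot reach $\partial U_i$. This gives (A1), and (A2) is clear. The set $X\setminus Y$ is closed. A closed geodesic in it avoids $c_1$ and $c_2$ and lies outside $\overline{U_1}\cup\overline{U_2}$, which gives (A3). Lemma~\ref{lem:saddle} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:area}]
By passing to the orientation cover, we may assume that $M$ is a cylinder. We may also assume that its closed geodesics are isolated. Let $f:M\to\R$ be a smooth function with bounded gradient that tends to $-\infty$ at one end and to $+\infty$ at the other. Each regular level of $f$ contains a non-contractible circle. By the coarea formula, $\int_\R\ell(f^{-1}(t))\,\ud t<\infty$. So every neighborhood of either end contains arbitrarily short non-contractible loops, and every simple non-contractible closed geodesic is a bulge. A closed geodesic exists by \cite{Ban80}, so one of hypotheses 1, 2 and 6 holds.
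\end{proof}

\section{A cylinder with exactly quadratic growth}\label{se:example}

To prove Theorem~\ref{thm:sharp}(b), we start from a cylinder of revolution. We break its families of closed geodesics one at a time, keeping the dynamics integrable at each step.

The periods that occur have the form
\begin{equation}\label{eq:period}
T(s)=\int_0^{2\pi}\sigma(s,\phi)\,m_s(\phi)\,\ud\phi,\qquad m_s(\phi):=(1-s^2\cos^2\phi)^{-1/2},\quad 0\leq s<1 .
\end{equation}
Suppose that $\sigma\geq\sigma_0>0$ and $|\partial_s\sigma|\leq\sigma_1s$ with $\sigma_1<\sigma_0/2$. Then $T'>0$ on $(0,1)$ and $T(s)\to\infty$ as $s\to1$. Indeed, $\partial_sm_s\geq s\,m_s\cos^2\phi$, and $\int m_s\cos^2\phi\geq\frac12\int m_s$ because $m_s$ increases with $\cos^2\phi$.

\subsection{The integrable model}

Fix $0<\mu<1/3$ such that $\rho:=\sqrt\mu/2\pi$ is irrational. Let $\lambda$ be a smooth even function with $\lambda(u)=1-\mu\sin^2u$ for $|u|\leq2$ and $\lambda'>0$ on $(\pi/2,\infty)$. The metric $\lambda(u)(\ud\theta^2+\ud u^2)$ is complete. The geodesic $c=\{u=0\}$ has length $1$ and the curvature along it is $\mu$, so $\mind(c)=2\rho$.

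Let $(\xi,\eta)$ be the momenta dual to $(\theta,u)$. The unit cotangent bundle is $\{\xi^2+\eta^2=\lambda(u)\}$, and $\xi$ is a first integral. Along a geodesic, $|u|$ has no local maximum larger than $\pi/2$, and $\xi^2=\lambda(u)\geq1-\mu$ at an extremum of $u$. So along every closed geodesic, $(u,\eta)$ stays in
\[
\cE:=\{|u|\leq\pi/2,\ P\leq\mu\},\qquad P:=\eta^2+\mu\sin^2u .
\]
Near $S^1\times\cE$, the half $\{\xi>0\}$ of the unit cotangent bundle is the graph $\xi=-H_0$, where $H_0:=-\sqrt{1-P}$. With $\theta$ as time, its characteristics are the trajectories of the Hamiltonian $H_0$.

We consider smooth Hamiltonians $H(\theta,u,\eta)$ that are $1$-periodic in $\theta$, equal to $H_0$ outside $S^1\times\cE$, and $C^2$-close to $H_0$. Replace the graph of $-H_0$ by that of $-H$, and make the symmetric change under $(\xi,\eta)\mapsto-(\xi,\eta)$. The new hypersurface is symmetric and fiberwise strongly convex, so it defines a complete reversible Finsler metric $F$. Its distinct closed geodesics correspond bijectively to the periodic orbits in $\cE$ of the time-one map $\varphi$ of $H$. The minimal period is the degree of the prime geodesic, and the two notions of non-degeneracy agree. Moreover $F\geq(1-\mu)|\ud\theta|$ if $H$ is close enough to $H_0$, so an orbit of period $q$ gives a geodesic of length at least $(1-\mu)q$.

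We call a periodic orbit non-degenerate if all its iterates are. A \emph{twist circle} is the circle $\{y=0\}$ in an annulus $A$, contained in the interior of $\cE$, with the following properties:
\begin{itemize}
\item $A$ has coordinates $(x,y)\in S^1\times(-y_0,y_0)$ in which the area form is $\pm\ud x\wedge\ud y$;
\item for some $k\geq1$ the sets $A,\dots,\varphi^{k-1}(A)$ are disjoint, and $\varphi^k(x,y)=(x+\omega(y),y)$ on $A$;
\item $\omega'>0$, and $\omega(0)=i/j$ is rational, written in lowest terms.
\end{itemize}
The points of the circle have minimal period $kj$. We count a twist circle and its images as one.

Call $H$ \emph{tame} if every periodic point of $\varphi$ in $\cE$ is non-degenerate or lies on a twist circle. In that case, let $W_H(Q)$ be the number of non-degenerate orbits of period at most $Q$, plus twice the number of twist circles of period at most $Q$.

For $H_0$ there are three non-degenerate fixed points, $(0,0)$ and $(\pm\pi/2,0)$, and no other periodic point lies on $\partial\cE$. Use the coordinates $(\sqrt\mu\sin u,\eta)=s\sqrt\mu(\cos\phi,\sin\phi)$. The period of the level $\{P=\mu s^2\}$ is the derivative of the enclosed area with respect to $H_0$. It is given by \eqref{eq:period} with $\sigma=\sqrt{(1-\mu s^2)/\mu}$. Since $\mu<1/3$, the rotation number $1/T$ decreases from $\rho$ to $0$ with non-zero derivative. Action-angle coordinates show that $H_0$ is tame, and \eqref{eq:farey} gives
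\begin{equation}\label{eq:W0}
W_{H_0}(Q)\sim\frac{6\rho}{\pi^2}Q^2=\frac{3}{\pi^2}\mind(c)\,Q^2 .
\end{equation}

\subsection{Breaking the twist circles}

\begin{lem}\label{lem:break}
Let $H$ be tame, let $S$ be one of its twist circles and let $\epsilon>0$. There are tame Hamiltonians $H'$, arbitrarily $C^\infty$-close to $H$, such that:
\begin{enumerate}[(a)]
\item $H'=H$ near each non-degenerate periodic trajectory of $H$;
\item up to a bijection that preserves periods, the twist circles of $H'$ are those of $H$ other than $S$, together with new ones of period larger than that of $S$;
\item $W_{H'}(Q)\leq W_H(Q)+\epsilon Q^2$ for all $Q\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $A$, $k$, $\omega$ and $i/j$ as in the definition. On $A$ we have $\varphi^k=R\circ\psi_0^1$. Here $R$ is the rotation by $i/j$, and $\psi_0^t$ is the flow of $h_0(y):=\int_0^y(\omega-i/j)$ for the form $\ud x\wedge\ud y$. Let $\chi:(-y_0,y_0)\to[0,1]$ be smooth, compactly supported and equal to $1$ near $0$. For small $\delta>0$ put
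\[
h_\delta(x,y):=h_0(y)+\delta\chi(y)\sin^2(\pi jx).
\]
Its flow $\psi_\delta^t$ commutes with $R$.

The map $\psi:=\psi_0^{-1}\circ\psi_\delta^1$ is generated by a Hamiltonian $G_t$ supported in a fixed compact subset of $A$, and $G_t\to0$ in $C^\infty$ as $\delta\to0$. After reparametrizing time, $G_t=0$ for $t$ near $0$ and $1$. Let $\varphi_t$ be the flow of $H$ and put $H'_t:=H_t+G_t\circ\varphi_t^{-1}$ for $t\in[0,1]$. This extends to a smooth periodic Hamiltonian with time-one map $\varphi':=\varphi\circ\psi$. It satisfies (a), because $A$ contains no non-degenerate periodic point.

Nothing changes near the orbits that avoid $A$, and on $A$ we have $\varphi'^k=R\circ\psi_\delta^1$. For small $\delta$ we have $\partial_y^2h_\delta>0$, and $\partial_yh_\delta$ vanishes exactly on $\{y=0\}$. We list the periodic points in $A$ according to the value of $h_\delta$.

\emph{Levels above $\delta$.} On each side of $\{y=0\}$ these levels are graphs over $x$, with period $T=\int_0^1\ud x/|\partial_yh_\delta|$. The map $\varphi'^k$ rotates them by $i/j\pm1/T$. By convexity in $y$, the derivative of $1/T$ with respect to the level is positive. Moreover $1/T\to0$ as the level tends to $\delta$, and $h_\delta=h_0$ near the ends of $A$. So the rotation number takes each value of $\omega$ other than $i/j$ exactly once. The resulting twist circles correspond to the old ones in $A\setminus S$ and have the same periods.

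\emph{The level $\delta$.} It consists of $j$ saddles and their separatrices. Since $\varphi'^{kj}=\psi_\delta^j$, its only periodic points are the saddles. They form one hyperbolic orbit of period $kj$.

\emph{Levels below $\delta$.} They fill $j$ discs, which $R$ permutes cyclically and on which $\chi=1$ for small $\delta$. The first return map of $\varphi'$ to a disc is $\psi_\delta^j$. Write $y=g(v)$, where $g$ is smooth, $g'>0$ and $h_0(g(v))=v^2$. In the coordinates $(\sqrt\delta\sin\pi jx,v)=s\sqrt\delta(\cos\phi,\sin\phi)$, the period of the level $\delta s^2$ is given by \eqref{eq:period} with
\[
\sigma=\frac{g'(s\sqrt\delta\sin\phi)+g'(-s\sqrt\delta\sin\phi)}{4\pi j\sqrt\delta}.
\]
Here we have symmetrized under $\phi\mapsto-\phi$. The numerator is bounded below by a positive constant, and its derivative in $s$ is $O(\delta s)$. So for small $\delta$ the rotation number $j/T$ decreases, with non-zero derivative, from $\nu:=j^2\sqrt\delta/g'(0)$ to $0$.

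Choose $\delta$ so that $\nu$ is irrational and less than $\min(1,\epsilon/2)$. The centers of the discs form one non-degenerate orbit of period $kj$. Each reduced fraction $p/q\in(0,\nu)$ gives one new twist circle, of period $kjq>kj$. At most $\nu Q^2$ of these circles have period at most $Q$. Since $S$ has been replaced by two orbits of the same period, (b) and (c) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Fix $\epsilon'>0$. Starting from $H_0$, define $H_{l+1}$ by applying Lemma~\ref{lem:break} to a twist circle of $H_l$ of least period, with $\epsilon=2^{-l-1}\epsilon'$. At each stage there are finitely many twist circles of each period. By (b), the least period $Q_l$ of a twist circle of $H_l$ therefore tends to infinity.

For $Q<Q_l$, the $Q$-th iterate of the time-one map of $H_l$ has only non-degenerate fixed points in the compact set $\cE$. So $H_l$ has a closed $C^2$-neighborhood in which the number of these fixed points does not increase, for all $Q<Q_l$. We choose the successive perturbations so small that $H_l$ converges in $C^\infty$ to a Hamiltonian $H$ that is close to $H_0$ and lies in all these neighborhoods.

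By (a), $H-H_l$ vanishes to infinite order along the non-degenerate periodic trajectories of $H_l$. Hence the periodic orbits of $H$ of period less than $Q_l$ are exactly those of $H_l$, with the same linearizations. All periodic orbits of $H$ are thus non-degenerate, and $W_H(Q)\leq W_{H_0}(Q)+\epsilon'Q^2$ for all $Q$.

For the Finsler metric defined by $H$, the curve $c$ is still a closed geodesic of length $1$ and average index $2\rho$. By \eqref{eq:W0},
\[
\limsup_{L\to\infty}\frac{N(L)}{L^2}\leq\limsup_{L\to\infty}\frac{W_H\big(L/(1-\mu)\big)}{L^2}\leq\frac{1}{(1-\mu)^2}\Big(\frac{3}{\pi^2}\mind(c)+\epsilon'\Big).
\]
Choosing first $\mu$ and then $\epsilon'$ small gives the required bound.

Hypothesis 4 holds for $c$. So does hypothesis 6, because the circles $\{u=\pm\pi/2\}$ are shorter than $c$. The geodesics given by Theorem~\ref{thm:cross} are visible and cross $c$, and they intersect themselves when $q\geq2$. So hypotheses 2, 3 and 5 hold as well.
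\end{proof}

\end{document}
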